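# All terms of polynomial traces in Kra's plumbing construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maloni and Series computed the terms of the two highest degrees in the trace polynomial of a simple closed curve in Kra's plumbing construction. We compute the whole polynomial, for every closed curve. For simple curves we express every coefficient in Dehn–Thurston coordinates, and we prove that no other closed curve has the same polynomial. We also prove a version of the top terms formula that is uniform in the curve and extends to measured laminations. As an application, we find the asymptotic position of every pleating ray in the Maskit embedding, rational or irrational, with absolute error constants.

## 1. Introduction

Let $\Sigma$ be an oriented surface of finite type and negative Euler characteristic, with pants curves $\sigma_1,\dots,\sigma_\xi$, where $\xi\ge1$. Kra's plumbing construction [K] gives representations $\rho_\tau:\pi_1(\Sigma)\to PSL_2(\mathbb C)$ for $\tau\in\mathbb C^\xi$. We use the normalisation of [MS], recalled in §2, and put $T_k=\tau_k-1$.

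A *closed curve* is an unoriented free homotopy class of loops. Let $q_k$ be its geometric intersection number with $\sigma_k$, and put $\mathbf q=(q_k)$ and $q=\sum q_k$. We always assume $q>0$, since otherwise the trace is constant.

### Known results

Let $\gamma$ be a simple closed curve with Dehn–Thurston coordinates $(\mathbf q,\mathbf p)$. The pants curves cut it into arcs. Let $h$ be the number of arcs that join a boundary component of a pair of pants to itself. The main theorem of Maloni and Series [MS] says that

$$\operatorname{Tr}\rho_\tau(\gamma)=\pm i^q2^h\,T^{\mathbf q}\Big(1+\sum_k\frac{p_k}{T_k}\Big)+(\text{terms of degree}\le q-2).\tag{1}$$

Earlier cases were the once-punctured torus [KS], the twice-punctured torus [KPS, S] and the five-punctured sphere [C]. When $\xi=1$, individual polynomials can be computed by Farey recursion [KS, EMS]. For general surfaces, (1) is the best formula known to me.

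Series [S] and Maloni [M] used top terms to find the asymptotic direction of the pleating ray of a fixed lamination *supported on closed curves*. Maloni's theorem covers all surfaces. For existence and uniqueness of groups with a prescribed bending lamination, see Bonahon–Otal [BO] and Dular [D1, D2]. None of these results on bending is used in our proofs.

### New results

Number the crossings of a closed curve with the pants curves by $j\in\mathbb Z/q$, and let crossing $j$ lie on $\sigma_{k(j)}$. In §2 we attach a rational *shift* $s_j$ to this crossing, and a positive integer $c_j$ to the arc from crossing $j$ to crossing $j+1$.

**Theorem A (the whole polynomial).** *For every closed curve $\gamma$, simple or not, $\operatorname{Tr}\rho_\tau(\gamma)=\pm i^qP_\gamma$, where*

$$P_\gamma=c_1\cdots c_q\sum_{\substack{I\subset\mathbb Z/q\\ I\cap(I+1)=\emptyset}}\ \prod_{j\in I}c_j^{-2}\prod_{j\notin I\cup(I+1)}(T_{k(j)}+s_j).$$

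For any closed curve put $p_k=\sum_{k(j)=k}s_j$. For simple curves this is the Dehn–Thurston twist, and $c_1\cdots c_q=2^h$. So (1) comes from the single term $I=\emptyset$.

A *side* is one of the three ends of one of the pairs of pants. Each $\sigma_k$ glues two sides $\alpha,\bar\alpha$, and for these we put $q_\alpha=q_{\bar\alpha}=q_k$. For a puncture put $q_\alpha=0$. Let $\alpha^+,\alpha^-$ be the other two sides of the pair of pants of $\alpha$, in the cyclic order fixed in §2. Define

$$m_\alpha=\max\Big(0,\frac{q_\alpha-q_{\alpha^+}-q_{\alpha^-}}2\Big),\qquad l_\alpha=\max\Big(0,\min\Big(q_\alpha,\,q_{\alpha^+},\frac{q_\alpha+q_{\alpha^+}-q_{\alpha^-}}2\Big)\Big).$$

For a simple curve these count the arcs from $\alpha$ to itself and from $\alpha$ to $\alpha^+$, so $h=\sum m_\alpha$.

Let $J_\alpha$ be the list of four numbers $\pm l_\alpha/2$, $\pm(l_\alpha/2+m_\alpha)$. Suppose $q_k>0$ and $\sigma_k$ glues $\alpha$ to $\bar\alpha$. Let $e_1,\dots,e_4$ list $J_\alpha$, and let $e_5,\dots,e_8$ list $\frac{q_k-p_k}2+J_{\bar\alpha}$. Put $\epsilon_a=1$ for $a\le4$ and $\epsilon_a=-1$ for $a\ge5$. With $\varphi(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part, set

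$$Z_\alpha=Z_{\bar\alpha}=Z_k=T_k+\frac{p_k}{q_k},\qquad v_k=-\frac{q_k}8\sum_{a,b=1}^8\epsilon_a\epsilon_b\,\varphi\Big(\frac{e_a-e_b}{q_k}\Big),$$

$$Q=\sum_\alpha\Big(\frac{l_\alpha}{Z_\alpha Z_{\alpha^+}}+\frac{m_\alpha}{4Z_\alpha^2}\Big)-\sum_k\frac{v_k}{2Z_k^2}.$$

Indices with $q_k=0$ and terms with zero numerator are omitted. These definitions also make sense for real coordinates.

A *stratum* is a cone on which $q_k>0$ for $k$ in a fixed set and $q_k=p_k=0$ for the other $k$. "Piecewise" refers to a locally finite polyhedral decomposition.

**Theorem B (all coefficients in Dehn–Thurston coordinates).**

1. *For each multi-index $\mathbf n\ge0$ there is a function $E_{\mathbf n}(\mathbf q,\mathbf p)$, given by (8) below, such that every simple closed curve satisfies*
$$P_\gamma=2^h\sum_{0\le\mathbf n\le\mathbf q}E_{\mathbf n}(\mathbf q,\mathbf p)\,T^{\mathbf q-\mathbf n}.$$
*On each stratum, $E_{\mathbf n}$ is continuous and piecewise polynomial of degree at most $|\mathbf n|$.*
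2. *If $\gamma$ is simple and $q\ge2$, then*
$$P_\gamma=2^hZ^{\mathbf q}(1+Q)+(\text{terms of degree}\le q-3).$$

For example, on the once-punctured torus part 2 reads $P_\gamma=Z^q+q\big(1-2\varphi(p/2q)\big)Z^{q-2}+\cdots$. So the word "piecewise" is already necessary at the first coefficient beyond (1).

**Theorem C (the polynomial detects simplicity).** *Let $\gamma$ be a simple closed curve and $\delta$ any closed curve. If $\operatorname{Tr}\rho_\tau(\delta)=\pm\operatorname{Tr}\rho_\tau(\gamma)$ for all $\tau$, then $\delta=\gamma$.*

*More precisely, suppose $\delta\neq\gamma$ has the same $(\mathbf q,\mathbf p)$ as $\gamma$. Then $|\operatorname{Tr}\rho_\tau(\delta)|>|\operatorname{Tr}\rho_\tau(\gamma)|$ at $\tau=(1+iy,\dots,1+iy)$ for all large $y$.*

Simplicity of $\gamma$ is needed, since distinct closed curves can have equal traces in every representation [H].

Formula (1) gives no bound on its remainder as $\gamma$ varies. The next theorem gives a uniform bound for the complex length.

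**Theorem D (uniform version).** *Suppose $y=\min_k\operatorname{Im}\tau_k>2$. For each measured lamination $\mu$ having no pants curve as a leaf, formula (10) defines a holomorphic function $\lambda_\mu(\tau)$. It is homogeneous in $\mu$ and continuous in $\mu$ on each stratum. For simple closed curves, $\operatorname{Tr}\rho_\tau(\gamma)=\pm2\cosh(\lambda_\gamma/2)$. For all such $\mu$,*

$$\Big|\tfrac12\lambda_\mu(\tau)-h\log2-\sum_kq_k\log(-iZ_k)-Q\Big|\le\frac{15\,q}{y^3}.$$

Let $\mathcal M$ be the Maskit embedding. It is the set of $\tau$ with all $\operatorname{Im}\tau_k>0$ for which $\rho_\tau$ is quasiconformally conjugate to $\rho_{(1+4i,\dots,1+4i)}$. For $\tau\in\mathcal M$, let $\beta$ be the bending lamination of the convex core boundary facing the invariant component of the domain of discontinuity.

**Theorem E (all pleating rays).** *Let $\tau\in\mathcal M$ and suppose $\theta=\max_kq_k(\beta)\le1$. Then for every $k$,*

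$$\Big|\operatorname{Re}\tau_k-1+\frac{p_k(\beta)}{q_k(\beta)}\Big|\le\frac32\theta^2,\qquad 0\le\operatorname{Im}\tau_k-\frac4{q_k(\beta)}\le\frac23\theta.$$

In particular, let $\mu$ be any measured lamination with all $q_k>0$. Along the pleating ray $\beta=t\mu$,

$$\tau_k=\frac{4i}{t\,q_k(\mu)}+1-\frac{p_k(\mu)}{q_k(\mu)}+O(t)\qquad(t\to0).$$

Up to conventions for $\tau$ and the twist, this contains the asymptotic directions of [S, M]. It removes the rationality hypothesis, and the constants in Theorem E depend on neither the lamination nor the surface.

## 2. Holonomy as a continued fraction

### Charts

We restate the construction of [MS, §4]. Each pair of pants is identified with $\mathbb H/\Gamma(2)$. A lift of it to the universal cover of $\Sigma$ is therefore a copy of $\mathbb H$, whose lifted sides are the points of $\mathbb Q\cup\{\infty\}$.

Given a lifted side over $\alpha$, move it to $0$, $1$ or $\infty$ by $\Gamma(2)$, and then to $\infty$ by a power of $z\mapsto1-1/z$. Call the resulting coordinate a *chart* at that lifted side. It is unique up to adding an even integer. Any two charts on the same lifted pair of pants differ by an element of $PSL_2(\mathbb Z)$. We write $\alpha^+$ and $\alpha^-$ for the sides at $0$ and $1$ in a chart at $\alpha$. Then $(\alpha^+)^-=\alpha$.

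Along a lift of $\sigma_k$ the charts on the two sides are paired. If $z$ is paired with $z'$, then $z+2$ is paired with $z'-2$. The gluing is

$$z+z'=\tau_k.\tag{2}$$

These identifications make all charts into Möbius coordinates on one Riemann sphere, on which $\pi_1(\Sigma)$ acts by $\rho_\tau$. The marking is fixed by the surface with $\operatorname{Re}\tau_k=1$, where the seams $\operatorname{Re}z\in\mathbb Z$ match.

An *arc* is a homotopy class of essential arcs in a pair of pants, with endpoints free to slide. An oriented arc starting at $\alpha$ is represented in a chart by the vertical line from $\infty$ to some $u\in\mathbb Q$, and it is determined by $u$ modulo $2$.

Let $c$ be the denominator of $u$. Up to sign, $c$ is the lower left entry of the transition matrix between charts at the two ends, so it does not depend on the orientation. It is even exactly when both ends lie on the same side. The embedded arcs are the three seams, which are the arcs with $c=1$, and the three arcs with $c=2$.

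### Codes

Fix an auxiliary hyperbolic metric on $\Sigma$ with geodesic pants curves. Consider an oriented geodesic in the universal cover that crosses lifted pants curves infinitely often in both directions. Let $a_j$ be its arc from crossing $j$ to crossing $j+1$. Let $c_j$ be the denominator of this arc, and put $w_j=c_j^{-2}$.

Choose paired charts $z_j,z'_j$ just before and just after crossing $j$. Let $u_j$ be the far end of $a_{j-1}$ in the chart $z_j$. Let $u_j'$ be the far end of $a_j$ in the chart $z'_j$. Define

$$s_j=1-u_j-u'_j,\qquad x_j=T_{k(j)}+s_j.$$

Neither number depends on the choice of paired charts or on the direction of travel.

The sequence $\dots a_0s_1a_1s_2\dots$ is the *code* of the geodesic. It depends only on which lifted pants curves are crossed. A *word of length $r$* is a block $a_0s_1a_1\cdots s_ra_r$. An arc and an adjacent shift determine the arc on the other side of that shift.

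On the marking surface, the curve enters the annulus around $\sigma_{k(j)}$ at $\operatorname{Re}z_j=u_j$ and leaves it at $\operatorname{Re}z_j=1-u'_j$. So $s_j$ is its displacement to the right, measured in half turns. In particular, a closed curve is determined by its code.

For a simple curve, the vertical representatives of its arcs are invariant under reflection in the seams. This is the position used to define the twist in [MS, §3.1], where $p_k$ is the signed count of crossings, inside the annulus, with the lines $\operatorname{Re}z\in\frac12+\mathbb Z$. That count is the total displacement $\sum_{k(j)=k}s_j$. (An arc with $c=2$ must be pushed off these lines symmetrically, and the corrections at its two ends cancel.) Thus the two definitions of $p_k$ agree.

**Lemma 1.** *The coordinates $\zeta_j=z_j-u_j$ satisfy $\zeta_j=g_j(\zeta_{j+1})$, where $g_j(\zeta)=x_j+w_j/\zeta$.*

*Proof.* The transition from $z_{j+1}$ to $z'_j$ lies in $PSL_2(\mathbb Z)$. It sends $\infty$ to $u'_j$ and $u_{j+1}$ to $\infty$. Hence

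$$z'_j=u'_j-\frac1{c_j^2(z_{j+1}-u_{j+1})}.$$

By (2), $\zeta_j=\tau_{k(j)}-z_j'-u_j=x_j+w_j/\zeta_{j+1}$. ∎

**Proof of Theorem A.** The coordinate $\zeta_j$ involves no choices, so the deck transformation $\gamma$ carries $\zeta_1$ to $\zeta_{q+1}$. Hence $\rho_\tau(\gamma)$ is conjugate to $g_1\cdots g_q$. The map $g_j$ is represented in $SL_2(\mathbb C)$ by $ic_jM_j$, where

$$M_j=\begin{pmatrix}x_j&w_j\\1&0\end{pmatrix}.$$

We expand the trace as in Euler's rule for continuants:

$$\operatorname{Tr}(M_1\cdots M_q)=\sum_{b:\mathbb Z/q\to\{1,2\}}\ \prod_j(M_j)_{b_jb_{j+1}}.$$

Put $I=\{j:b_{j+1}=2\}$. The product vanishes unless $I\cap(I+1)=\emptyset$. In that case, for each $j\in I$ the factors $j$ and $j+1$ together contribute $w_j$. Every remaining factor contributes $x_j$. ∎

### The eigenvalue

Define

$$F_j=x_j+\cfrac{w_j}{x_{j+1}+\cfrac{w_{j+1}}{x_{j+2}+\cdots}}.$$

We use this continued fraction both formally and analytically.

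**Lemma 2.**

1. *Let $\mathfrak m$ be the maximal ideal of $\mathbb Q[[T_1^{-1},\dots,T_\xi^{-1}]]$. Then $F_1/T_{k(1)}$ converges in $1+\mathfrak m$. Modulo $\mathfrak m^{2r+1}$, it depends only on the word $a_0s_1\cdots s_ra_r$.*
2. *Suppose $y=\min\operatorname{Im}\tau_k>2$. The images of $\{|\zeta|\ge1\}\cup\{\infty\}$ under $g_j\cdots g_{j+r}$ are nested discs of diameter at most $2(y-1)^{-2r}$. They shrink to $F_j$, and $\operatorname{Im}F_j\ge y-1$.*

*Proof.* For part 1, iterate the identity

$$\frac{F_j}{T_{k(j)}}=1+\frac{s_j}{T_{k(j)}}+\frac{w_j}{T_{k(j)}T_{k(j+1)}}\Big(\frac{F_{j+1}}{T_{k(j+1)}}\Big)^{-1}.$$

For part 2, note that $0<w_j\le1$. So $g_j$ maps $\{|\zeta|\ge1\}\cup\{\infty\}$ into the disc $|\zeta-x_j|\le1$. This disc lies in the half-plane $\operatorname{Im}\zeta\ge y-1>1$. On that half-plane every $|g_j'|$ is at most $(y-1)^{-2}$. ∎

For a closed curve put $\Lambda_\gamma=\prod_{j=1}^qc_jF_j$. Since $M_j\binom{F_{j+1}}1=F_{j+1}\binom{F_j}1$, this is an eigenvalue of $\prod c_jM_j$, whose determinant is $(-1)^q$. In either interpretation,

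$$P_\gamma=\Lambda_\gamma+(-1)^q\Lambda_\gamma^{-1}.\tag{3}$$

The polynomial $P_\gamma$ does not depend on the orientation of $\gamma$. Hence neither does $\Lambda_\gamma$: formally it is the solution of (3) of positive degree, and analytically it is the solution of modulus greater than $1$.

Let $N_\gamma(W)$ count the occurrences of a word $W$ in the codes of both orientations of $\gamma$, with starting index taken modulo $q$. For $W$ of length $r$, let $f_W$ be $\log(F_1/T_{k(1)})$ modulo $\mathfrak m^{2r+1}$. Then

$$\log\frac{\Lambda_\gamma}{c_1\cdots c_q\,T^{\mathbf q}}\equiv\frac12\sum_{|W|=r}N_\gamma(W)f_W\pmod{\mathfrak m^{2r+1}}.\tag{4}$$

## 3. Dehn–Thurston coordinates

Let $\mu$ be a measured lamination having no pants curve as a leaf. We use its standard band model [PH]. Each pair of pants contains bands of parallel arcs, of widths $l_\alpha$ and $m_\alpha$, with

$$q_\alpha=l_\alpha+l_{\alpha^-}+2m_\alpha.\tag{5}$$

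The bands are joined across annuli. As for simple curves, $p_k$ is the integral of the shift over the crossings of $\sigma_k$, with respect to the transverse measure.

For $q_\alpha>0$ define

$$U_\alpha(t)=1+\frac12\sum_{e\in J_\alpha}\Big\lfloor\frac{t-e}{q_\alpha}\Big\rfloor.$$

We ignore discontinuities throughout. The function $U_\alpha$ is odd and nondecreasing, and $U_\alpha(t+q_\alpha)=U_\alpha(t)+2$. It takes the values $-\frac12,0,\frac12,1$ on consecutive intervals of lengths $m_\alpha,l_\alpha,m_\alpha,l_{\alpha^-}$.

Let $X$ be the disjoint union of the circles $\mathbb R/q_\alpha\mathbb Z$ with $q_\alpha>0$. Its total length is $2q$. For $(\alpha,t)\in X$, with $\alpha$ glued to $\bar\alpha$ along $\sigma_k$, put

$$t'=\frac{q_k-p_k}2-t,\qquad u'=U_{\bar\alpha}(t'),\qquad s=1-U_\alpha(t)-u'.\tag{6}$$

Put $c=1$ if $u'\in\mathbb Z$, and $c=2$ otherwise. Choose the representative $t$ so that $u'\in\{-\frac12,0,\frac12,1\}$, and define an interval exchange $\Phi:X\to X$ by

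$$\Phi(\alpha,t)=\begin{cases}(\bar\alpha,\,-t')&u'=\pm\frac12,\\ (\bar\alpha^+,\ q_{\bar\alpha^+}/2-t')&u'=0,\\ (\bar\alpha^-,\ q_{\bar\alpha}/2-t')&u'=1.\end{cases}$$

**Lemma 3.** *The space $X$ parametrises the oriented crossings of $\mu$ by transverse measure, a crossing of positive mass corresponding to an interval. The map $\Phi$ gives the next crossing, and $s_j,c_j$ are the values of $s,c$ along its orbits. At crossings of $\sigma_k$,*

$$|s-p_k/q_k|\le2,\qquad\int_0^{q_k}(s-p_k/q_k)^2\,dt=v_k.\tag{7}$$

*Proof.* Let $(\alpha,t)$ represent a strand about to leave its pair of pants through $\alpha$. Disjoint arcs keep their order when straightened, so the band ends occur along $\alpha$ in the order of their positions $u$. Measure $t$ from the middle of the band at $u=0$, which may have width zero. The strand at $t$ then has position $U_\alpha(t)$.

The strands in an annulus are disjoint, and the charts on its two sides have opposite directions. So they join $t$ to $t'=\kappa-t$, for some constant $\kappa$. Oddness and quasi-periodicity give

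$$p_k=\int_{-q_k/2}^{q_k/2}\big(1-U_\alpha(t)-U_{\bar\alpha}(\kappa-t)\big)\,dt=q_k-2\kappa.$$

This proves (6).

Each band identifies its two ends by an isometry that reverses the boundary orientation. The interval $\{U_\alpha=0\}$, centred at $0$, is paired with $\{U_{\alpha^+}=1\}$, centred at $q_{\alpha^+}/2$. The intervals $\{U_\alpha=\pm\frac12\}$ are paired with each other. This gives $\Phi$.

Over one period, $s$ is a difference of two nondecreasing functions, each increasing by at most $2$. Any two values of $s$ therefore differ by at most $2$. Since the mean of $s$ is $p_k/q_k$, the inequality in (7) follows.

Finally, with $\psi(x)=\{x\}-\frac12$, formula (6) becomes

$$s-\frac{p_k}{q_k}=\frac12\sum_{a=1}^8\epsilon_a\,\psi\Big(\frac{t-e_a}{q_k}\Big).$$

Square and integrate, using $\int_0^1\psi(x)\psi(x+d)\,dx=\frac1{12}-\frac12\varphi(d)$ and $\sum\epsilon_a=0$. The result is $v_k$. ∎

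Thus Theorem A and Lemma 3 give the whole trace polynomial of a simple curve directly from $(\mathbf q,\mathbf p)$.

**Proof of Theorem B.** Let $N_\mu(W)$ be the measure of the set of points of $X$ whose code begins with $W$. For a simple closed curve this agrees with the earlier definition.

We claim that $N_\mu(W)$ is continuous and piecewise linear on each stratum. Fix representatives for the positions $u_j$ prescribed by $W$. The shifts then fix the positions $u'_j$. The word $W$ occurs exactly when, at each of its crossings, the coordinate $t_j$ lies in the level set $\{U=u_j\}$ and $t'_j$ lies in the level set $\{U=u'_j\}$ of the relevant sides.

These level sets are intervals whose endpoints are continuous piecewise linear functions of $\mathbf q$. With the branches of $\Phi$ prescribed by $W$, each $t_j$ and $t'_j$ equals $\pm t_1$ plus a continuous piecewise linear function of $(\mathbf q,\mathbf p)$. So $N_\mu(W)$ is the length of an intersection of finitely many intervals with continuous piecewise linear endpoints. This proves the claim.

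By (7), and because $s\in\frac12\mathbb Z$, only finitely many words of a given length occur near any point of a stratum. Define

$$E_{\mathbf n}(\mathbf q,\mathbf p)=[T^{-\mathbf n}]\exp\Big(\frac12\sum_{|W|=r}N_\mu(W)f_W\Big),\qquad r=\lceil|\mathbf n|/2\rceil,\tag{8}$$

where the bracket extracts a coefficient. Since $f_W$ has no constant term, $E_{\mathbf n}$ is a polynomial of degree at most $|\mathbf n|$ in the $N_\mu(W)$.

Every monomial of $\Lambda_\gamma^{-1}$ has negative total degree. So by (3), $P_\gamma$ is the polynomial part of $\Lambda_\gamma$. Part 1 now follows from (4).

For part 2, write $x_j=Z_{k(j)}+d_j$. Over the crossings of $\sigma_k$ we have $\sum d_j=0$ and $\sum d_j^2=v_k$. In Theorem A, up to terms of degree at most $q-3$:

- the set $I=\emptyset$ contributes $2^hZ^{\mathbf q}\big(1-\sum_kv_k/(2Z_k^2)\big)$;
- the set $I=\{j\}$ contributes $2^hZ^{\mathbf q}\,w_j/(Z_{k(j)}Z_{k(j+1)})$;
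- larger sets contribute nothing.

There are $l_\alpha$ arcs from $\alpha$ to $\alpha^+$, each with $w=1$, and $m_\alpha$ arcs from $\alpha$ to itself, each with $w=\frac14$. The total is $2^hZ^{\mathbf q}(1+Q)$. ∎

## 4. Proof of Theorem C

By Theorem A, the trace polynomial of a closed curve determines $(\mathbf q,\mathbf p)$. So it suffices to prove the second assertion. Let $\delta\ne\gamma$ have the same $(\mathbf q,\mathbf p)$ as $\gamma$, and set all $T_k$ equal to $T$. We find the first coefficient at which the two polynomials differ, and determine its sign by a rearrangement argument.

**Step 1: the leading coefficient.** Suppose $\delta$ has $m'_\alpha$ arcs from $\alpha$ to itself. Then $q_\alpha-2m'_\alpha\le q_{\alpha^+}+q_{\alpha^-}$, so $m'_\alpha\ge m_\alpha$. Each such arc has $c\ge2$. Hence the leading coefficient of $P_\delta$ is at least $2^h$. If it is larger, we are done.

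Assume equality. Then $m'_\alpha=m_\alpha$, these arcs have $c=2$, and all other arcs have $c=1$. The three equations (5) in each pair of pants determine the numbers of seams. So $N_\delta=N_\gamma$ on words of length $0$.

The two functions differ on words of length $q$. Otherwise a full period of the code of $\gamma$ would occur in a code of $\delta$, forcing $\delta=\gamma$. Let $r\ge1$ be the least length at which they differ. For words of length $r$ put

$$\mathcal E(W)=\begin{cases}s_1^2/2&r=1,\\ s_1s_r\,w_1\cdots w_{r-1}&r\ge2,\end{cases}\qquad K=\frac12\sum_{|W|=r}(N_\delta-N_\gamma)(W)\,\mathcal E(W).$$

**Step 2: the first difference.** We show that

$$\log(\Lambda_\delta/\Lambda_\gamma)=(-1)^rK\,T^{-2r}+O(T^{-2r-1}).\tag{9}$$

Subtract (4) for $\gamma$ from (4) for $\delta$. By minimality of $r$, any part of $f_W$ that depends only on the initial subword of length $r-1$ cancels. The same holds for the final subword of length $r-1$.

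If $r=1$, then $f_W=s_1/T+(w_1-s_1^2/2)/T^2$. The term in $w_1$ cancels as just explained. The term $s_1/T$ cancels because the twists agree. This gives (9).

If $r\ge2$, put $F_r^*=T$ and $F_j^*=x_j+w_j/F^*_{j+1}$ for $j<r$. Then

$$F_j-F_j^*=-w_j\,\frac{F_{j+1}-F^*_{j+1}}{F_{j+1}F^*_{j+1}}.$$

So $D=F_1-F_1^*$ does not involve $s_1$, and

$$D=(-1)^{r-1}w_1\cdots w_{r-1}\,s_r\,T^{2-2r}+O(T^{1-2r}).$$

Since $1/F_1^*=T^{-1}-s_1T^{-2}+O(T^{-3})$ and $4r-2\ge2r+1$, we get

$$\log\frac{F_1}T=\log\frac{F_1^*}T+\frac DT-\frac{s_1D}{T^2}+O(T^{-2r-1}).$$

The first term depends only on the initial subword. To this order, the second depends only on the final subword. The third is $(-1)^r\mathcal E(W)T^{-2r}$ to this order. This proves (9).

**Step 3: $K>0$ when $r=1$.** Fix a side $\alpha$ of a pants curve $\sigma_k$. Record each strand crossing a lift of $\sigma_k$ by the pair $(u,v)$, where $v=1-u'$. Its shift is $v-u$.

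This gives a multiset in $(\frac12\mathbb Z)^2$, invariant under translation by $(2,2)$, which determines the counts of words of length $1$ at $\sigma_k$. The multisets of $\gamma$ and $\delta$ have the same projections to both axes. They also have the same total shift $p_k$ per period.

Call two pairs with $u<\tilde u$ and $v>\tilde v$ an *inversion*. Such pairs lie in different translation orbits, so we can exchange $v$ and $\tilde v$ equivariantly. This preserves the projections and the total shift. It lowers the sum of squared shifts per period by

$$2(\tilde u-u)(v-\tilde v)\ge\tfrac12.$$

After finitely many exchanges no inversion remains.

A multiset without inversions pairs the nondecreasing enumerations of its two projections by a translation of indices. Increasing that translation by one increases the total shift by $2$. So there is only one such multiset with the given projections and total shift. By (6), it is the multiset of $\gamma$.

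Since the multisets of $\gamma$ and $\delta$ differ for some $k$, we conclude that $K>0$.

**Step 4: $K>0$ when $r\ge2$.** Fix the middle word $V=a_1s_2\cdots a_{r-1}$. Its extensions $a_0s_1Vs_ra_r$ are determined by the pairs $(s_1,s_r)$. The curves $\gamma$ and $\delta$ give two finite multisets of such pairs. By minimality of $r$, they have the same projections to both axes.

For $\gamma$, parametrise the occurrences of $V$ by the coordinate $t_1$ at the first crossing. Choose representatives so that $u'_1$ and $u_r$ are fixed. The branches of $\Phi$ are prescribed by $V$, so $t_r=t_1+\text{const}$. By (6), $s_1$ is nonincreasing in $t_1$ and $s_r$ is nondecreasing in $t_1$.

Thus $\gamma$ pairs the two projections in opposite order. By the rearrangement inequality, this is the unique multiset with these projections that minimises $\sum s_1s_r$. The factor $w_1\cdots w_{r-1}$ is positive and depends only on $V$. The multisets of $\gamma$ and $\delta$ differ for some $V$, so $K>0$.

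**Conclusion.** By (3),

$$P_\delta-P_\gamma=(\Lambda_\delta-\Lambda_\gamma)\Big(1-\frac{(-1)^q}{\Lambda_\delta\Lambda_\gamma}\Big).$$

By (9), this polynomial has leading term $(-1)^r2^hK\,T^{q-2r}$. At $T=iy$ we obtain $P_\delta/P_\gamma=1+Ky^{-2r}+O(y^{-2r-1})$. Its modulus exceeds $1$ for large $y$. ∎

## 5. Proof of Theorem D

Let $F$ be the continued fraction of Lemma 2 along the $\Phi$-orbit of a point of $X$. Since $\operatorname{Re}(-iF)>1$, we may use the principal logarithm to define

$$\lambda_\mu(\tau)=\int_X\log(-icF)\,dt.\tag{10}$$

This is holomorphic in $\tau$ and homogeneous in $\mu$. By Lemma 2, the integrand is a uniform limit of functions of finite words. Continuity in $\mu$ therefore follows from the continuity and local finiteness of the $N_\mu(W)$.

For a simple closed curve, $\lambda_\gamma=S+S'$, where $S$ and $S'$ are the sums $\sum_j\log(-ic_jF_j)$ for the two orientations. Both have exponential $(-i)^q\Lambda_\gamma$, so $S-S'$ is constant. Both equal $\sum_j\log(-ic_jx_j)+o(1)$ as $y\to\infty$, so $S=S'$. Now (3) gives $2\cosh(\lambda_\gamma/2)=(-i)^qP_\gamma$.

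For the estimate, write $x=Z+d$ at a crossing. Here $d$ is real, and $|d|\le2$ by (7). Let $Z',F'$ refer to the next crossing, and put $\eta=w/(xF')$. Then

$$\log(-iF)=\log(-ix)+\log(1+\eta).$$

We have $|x|,|Z|,|Z'|\ge y$. Also $|F'|\ge y/2$, $|F'-Z'|\le3$ and $|\eta|\le2/y^2<\frac12$. Taylor's formula along the horizontal segment from $Z$ to $x$ gives

$$\Big|\log(-ix)-\log(-iZ)-\frac dZ+\frac{d^2}{2Z^2}\Big|\le\frac8{3y^3}.$$

Moreover,

$$|\log(1+\eta)-\eta|\le|\eta|^2\le\frac2{y^3},\qquad\Big|\eta-\frac w{ZZ'}\Big|\le\frac{|d|}{|xZF'|}+\frac{|F'-Z'|}{|ZZ'F'|}\le\frac{10}{y^3}.$$

The three errors total less than $15/y^3$. Integrate over $X$, which has length $2q$, and divide by $2$. The term $\log c$ gives $h\log2$, and $\log(-iZ)$ gives $\sum q_k\log(-iZ_k)$. The term $d/Z$ gives zero. By (7), the terms $w/(ZZ')-d^2/(2Z^2)$ give $Q$. ∎

## 6. Proof of Theorem E

Let $\Omega^+$ be the invariant component. Let $\mathcal D\subset\mathbb H^3$ be the boundary component of the convex hull of the limit set that faces $\Omega^+$. Its quotient is a finite-area hyperbolic surface marked by $\Sigma$, bent along $\beta$. In this section $(\mathbf q,\mathbf p)$ are the coordinates of $\beta$, and $y_k=\operatorname{Im}\tau_k$.

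Each $q_k$ is positive. Otherwise the closed geodesic $\sigma_k$ of this surface would be a geodesic of the 3-manifold, although $\rho_\tau(\sigma_k)$ is parabolic. Hence every minimal component of $\beta$ crosses a pants curve, and every leaf has a bi-infinite code.

We use the Epstein–Marden description of bending [EM, §1.11 and Chapter 3]. The surface $\mathcal D$ is obtained from a plane by the bending cocycle of $\beta$. Along a geodesic segment $A$ transverse to $\beta$, this cocycle is the limit of the products of rotations obtained by concentrating the measure on finitely many leaves. We need this in two forms.

- **(a)** The segment $A\subset\mathcal D$ is a uniform limit of piecewise geodesic arcs in $\mathbb H^3$ whose exterior angles total at most $\beta(A)$.
- **(b)** Parametrise the support planes along $A$ by bending measure $t$, a leaf of positive mass contributing an interval. They form a Lipschitz path. For almost every $t$, the plane rotates at unit speed about the corresponding bending line, always in the same sense.

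Form (b) expresses that the products of rotations converge to the solution of $\dot G=GY_t$, where $Y_t$ is the unit infinitesimal rotation about the leaf with parameter $t$ in the unbent plane.

As in [S], we study $\mathcal D$ in a coordinate in which $\sigma_k$ acts by translation.

**Step 1: the lower bound for $y_k$.** Work in a chart $z$ at a lift of $\sigma_k$, and in the upper half-space above it, with height $H$.

The limit set contains $\mathbb R$ and $\tau_k+\mathbb R$, which come from the two adjacent pants groups. The domain $\Omega^+$ is connected and its boundary is the whole limit set. So it lies in the strip $0<\operatorname{Im}z<y_k$. Every support plane of $\mathcal D$ bounds a round disc in $\Omega^+$, and is therefore a hemisphere of radius $R\le y_k/2$. In particular $H\le y_k/2$ on $\mathcal D$.

Along a geodesic of $\mathbb H^3$, the angle $\phi\in[0,\pi]$ between the tangent and the upward vertical satisfies $d\phi=|dz|/H$. At a corner, $\phi$ changes by at most the exterior angle. So every piecewise geodesic arc satisfies

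$$\frac{\text{horizontal displacement}}{\max H}\le\pi+\text{total exterior angle}.$$

By (a), we may apply this to $n$ periods of the geodesic lift of $\sigma_k$ on $\mathcal D$. This gives $4n/y_k\le\pi+nq_k$. Letting $n\to\infty$,

$$y_k\ge4/q_k.\tag{11}$$

Hence $y=\min y_k\ge4/\theta\ge4$, so Lemma 2 applies. Put $\varepsilon=1/(y-1)$. Then $\varepsilon\le\theta/3$.

**Step 2: endpoints of bending lines.** Take an oriented bending line. Let $o_j$ be its $j$th crossing with the lifted pants geodesics on $\mathcal D$.

In the half-space above $\zeta_j$, the height of $o_j$ has a positive lower bound independent of $j$. This is because those geodesics are periodic and there are finitely many sides. So $o_j$ lies within bounded distance of the hyperbolic half-space over $\{|\zeta_j|\ge1\}$. By Lemmas 1 and 2, these half-spaces shrink to the point $\zeta_0=F_0$. That point is therefore the forward endpoint of the line.

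Let $B_j=x_j+w_{j-1}/B_{j-1}$ be the continued fraction of the reversed line. The coordinate attached to the reversed line at crossing $j$ is $z_j'-u_j'=x_j-\zeta_j$. So the backward endpoint is $\zeta_j=x_j-B_j$. In the chart $z_j$, the forward endpoint minus the backward endpoint is

$$\Delta_j=x_j+\frac{w_j}{F_{j+1}}+\frac{w_{j-1}}{B_{j-1}}=F_j+\frac{w_{j-1}}{B_{j-1}}=B_j+\frac{w_j}{F_{j+1}}.\tag{12}$$

Each fraction here has modulus at most $\varepsilon$.

Both endpoints lie on the boundary of a support disc, with centre $b$ say. Their translates by $\pm2$ are limit points, so they lie outside the open disc. Hence the real part of each endpoint is within $1$ of $\operatorname{Re}b$, and

$$|\operatorname{Re}\Delta_j|\le2\quad\text{for all }j.\tag{13}$$

By (12) and (13), $|\operatorname{Re}F_j|$ and $|\operatorname{Re}B_j|$ are at most $2+\varepsilon$. Using $\operatorname{Re}(1/F)=\operatorname{Re}F/|F|^2$ in the first expression of (12), we obtain

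$$\operatorname{Im}\Delta_j\ge y_{k(j)}-2\varepsilon,\qquad|\operatorname{Re}\Delta_j-\operatorname{Re}x_j|\le2(2+\varepsilon)\varepsilon^2\le\tfrac{14}{27}\theta^2.\tag{14}$$

**Step 3: following the support plane for one period.** Follow the support planes along one period of the lift of $\sigma_k$, so that $0\le t\le q_k$. Orient all the bending lines across this lift in the same direction. Write $b$ and $R$ for the centre and radius of the plane at time $t$, and $\Delta$ and $x$ for the data of its bending line.

The circles through two points $\eta_\pm$ with $\eta_+-\eta_-=\Delta$ have centres and radii

$$b=\frac{\eta_++\eta_-}2+\frac i2\Delta\cot\chi,\qquad R=\frac{|\Delta|}{2\sin\chi},$$

where $\chi$ is the angle of rotation about the geodesic joining the two points. So by (b), for almost every $t$,

$$\dot b=\pm\frac i2\,\omega\Delta,\qquad\omega=\frac{4R^2}{|\Delta|^2}\ge1,$$

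with a constant sign. Over one period $b$ changes by $\pm2$. Since $\operatorname{Im}\Delta>0$, it follows that

$$\int_0^{q_k}\omega\Delta\,dt=4i.\tag{15}$$

Taking imaginary parts and using (14) gives $4\ge q_k(y_k-2\varepsilon)$. Together with (11), this proves

$$0\le y_k-4/q_k\le2\varepsilon\le\tfrac23\theta.$$

For the real part, use $2R\le y_k$, $|\Delta|\ge y_k-2\varepsilon$ and $2\varepsilon/y_k\le\theta^2/6$. These give

$$1\le\omega\le(1-\theta^2/6)^{-2}\le1+\tfrac{11}{25}\theta^2,$$

where the last inequality follows from convexity in $\theta^2\in[0,1]$. By (15) and (13),

$$\Big|\int_0^{q_k}\operatorname{Re}\Delta\,dt\Big|=\Big|\int_0^{q_k}(\omega-1)\operatorname{Re}\Delta\,dt\Big|\le\tfrac{22}{25}\theta^2q_k.$$

Finally, $\int_0^{q_k}\operatorname{Re}x\,dt=q_k(\operatorname{Re}\tau_k-1)+p_k$. So (14) gives

$$\Big|\operatorname{Re}\tau_k-1+\frac{p_k}{q_k}\Big|\le\Big(\frac{22}{25}+\frac{14}{27}\Big)\theta^2\le\frac32\theta^2.\qquad∎$$

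**Remark.** The order of the error in $\operatorname{Im}\tau_k$ cannot be improved. On the once-punctured torus, the line $\tau=1+iy$, $y>2$, is the pleating ray of the curve with $q=1$ and $p=0$ [KS]. There $\Delta=i\sqrt{y^2-4}$. The two extreme support planes at a bending line are translates of each other, so $\int\omega\,dt=2\tan(\theta/2)$. Identity (15) then gives

$$y=\frac2{\sin(\theta/2)}=\frac4\theta+\frac\theta6+O(\theta^3).$$

## References

[BO] F. Bonahon and J.-P. Otal, *Laminations mesurées de plissage des variétés hyperboliques de dimension 3*, Ann. of Math. 160 (2004), 1013–1055.

[C] Y. Chiang, *Geometric intersection numbers on a five-punctured sphere*, Ann. Acad. Sci. Fenn. Math. 26 (2001), 73–124.

[D1] B. Dular, *Bending parameterization of one-sided degenerate Kleinian surface groups*, arXiv:2504.19891.

[D2] B. Dular, *Bending parameterization of geometrically finite hyperbolic manifolds*, arXiv:2609.29450.

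[EM] D. B. A. Epstein and A. Marden, *Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces*, London Math. Soc. Lecture Note Ser. 111 (1987), 113–253.

[EMS] A. Elzenaar, G. Martin and J. Schillewaert, *The combinatorics of Farey words and their traces*, Groups Geom. Dyn. 20 (2026), 215–256.

[H] R. Horowitz, *Characters of free groups represented in the two-dimensional special linear group*, Comm. Pure Appl. Math. 25 (1972), 635–649.

[K] I. Kra, *Horocyclic coordinates for Riemann surfaces and moduli spaces I*, J. Amer. Math. Soc. 3 (1990), 499–578.

[KPS] L. Keen, J. Parker and C. Series, *Combinatorics of simple closed curves on the twice punctured torus*, Israel J. Math. 112 (1999), 29–60.

[KS] L. Keen and C. Series, *Pleating coordinates for the Maskit embedding of the Teichmüller space of punctured tori*, Topology 32 (1993), 719–749.

[M] S. Maloni, *The asymptotic directions of pleating rays in the Maskit embedding*, arXiv:1110.0764.

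[MS] S. Maloni and C. Series, *Top terms of polynomial traces in Kra's plumbing construction*, Algebr. Geom. Topol. 10 (2010); arXiv:1001.2515. Our conventions follow the arXiv version.

[PH] R. Penner with J. Harer, *Combinatorics of Train Tracks*, Ann. of Math. Studies 125, Princeton University Press, 1992.

[S] C. Series, *The Maskit embedding of the twice punctured torus*, Geom. Topol. 14 (2010), 1941–1991.
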